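\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\I}{\mathbb I}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\En}{\mathscr E}
\newcommand{\Res}{\mathscr R}
\newcommand{\Dis}{\mathscr D}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Direct Proof of the Stability Criterion\\ for an Upright Liquid-Filled Top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathscr S$ be a heavy top, not necessarily symmetric, with a cavity full of a Navier--Stokes liquid. Galdi and Mazzone found the threshold that separates the stable upright rotations of $\mathscr S$ from the unstable ones, and showed that in the stable case a slightly disturbed top rights itself at an exponential rate. We give a short proof of these results, in the same class of perturbations, that uses neither the spectrum of the linearized problem nor a linearization principle. We add one explicit scalar product to the total energy and obtain a functional that decreases strictly along the unsteady motions near the upright rotation. Stability, exponential convergence and instability all follow from the differential inequality for this functional.
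\end{abstract}

\section*{\large Introduction}
A fast rigid top that is pushed slightly off the vertical goes on precessing and nutating forever. If the top contains a viscous liquid, it loses energy whenever the liquid moves relative to the walls, and one expects it either to recover the vertical position or to leave it. Let $A,B,C$ be the principal moments of inertia of the coupled system $\mathscr S$ at the fixed point, where $C$ refers to the axis through the center of mass. Let $\beta^2$ be the weight of $\mathscr S$ times the distance between these two points, and let $\bar{\sf s}$ be the upright rigid rotation with angular speed $|\lambda|$. The alternative is decided by the condition
\begin{equation}\label{crit}
\lambda^2(C-M)>\beta^2,\qquad M:=\max\{A,B\}.
\end{equation}

This condition goes back to Sobolev \cite{Sob}, for the linearized inviscid problem, and to Rumyantsev \cite{Rum}, who treated the viscous one by a formal use of Liapunov's method. Kostyuchenko, Shkalikov and Yurkin \cite{KSY} showed that it is sharp for the linearized viscous equations. For weak solutions of the full equations, Galdi, Mazzone and Mohebbi \cite{GMM} proved stability under \eqref{crit}, and instability under a hypothesis stronger than the reverse inequality. The sharp nonlinear result is due to Galdi and Mazzone \cite[Theorems 6.1 and 6.3]{GM}. If \eqref{crit} holds, then $\bar{\sf s}$ is stable and all nearby motions converge exponentially fast to an upright rotation. If the reverse strict inequality holds and $C\ne M$, then $\bar{\sf s}$ is unstable.

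The proof in \cite{GM} starts from abstract stability and instability theorems for evolution equations whose linearization has a kernel. It then determines that kernel, shows that $0$ is a semisimple eigenvalue, excludes other eigenvalues on the imaginary axis, and locates the rest of the spectrum through the $\omega$-limit sets of the linear flow. Linearization principles are also the tool used for the liquid-filled pendulum \cite{GMp}, for inertial motions \cite{MPS}, and even for a finite-dimensional model with a damper \cite{AM}.

Our purpose is to prove the theorems of \cite{GM} without any of these steps. The obstacle to a direct argument is that the energy balance controls only the relative velocity $\V v$ of the liquid. We want it to control also the right-hand sides $\V f,\V g$ of the Euler--Poisson equations of the ``frozen'' top. Now, a weighted mean of the vorticity equation yields a vector $\V b$, linear in $\V v$, whose time derivative is $-\V f$ up to terms of the size of $\V v$. In turn, gravity makes $\V g$ appear in the time derivative of $\V f$. As a result, if $\En$ is the total energy, then for suitable positive constants
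\[
\ddt\Big[\En+\varepsilon\,\V f\cdot(\V e_3\times\V g+c_1\V b)\Big]\le-c\,\big(\norm{\V v}_2^2+|\V f|^2+|\V g|^2\big)
\]
near $\bar{\sf s}$. This holds for the nonlinear equations, whether or not \eqref{crit} is satisfied. What remains is vector algebra in $\R^3$ and one use of Duhamel's formula. We quote only textbook facts about the Stokes operator, fractional powers of self-adjoint operators, and local existence for semilinear parabolic equations.

Several ideas used here are classical. The correction of an energy by a small cross term is due to Chetaev \cite{Ch}; see \cite{BKMR} for relative equilibria, \cite{HJ} for gradient-like systems, and \cite{Vi} for hierarchies of such terms. The amended potential is Routh's; see \cite{MR} for bodies containing a liquid and \cite{LRSM} for the rigid top. Our instability argument follows the pattern of Krasovskii's theorem \cite{Kr}. Finally, the construction of $\V b$ is a quantitative form of a remark used in \cite{GM,GMp}: if $\V v\equiv\V0$, the curl of the momentum equation forces the angular velocity to be constant. Our contribution is the explicit functional above and the proof based on it.

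The paper is arranged in four sections. Section 1 contains the equations and the local theory. In Section 2 we construct the Liapunov functional. In Section 3 we express $\En$ and $\V f$ in terms of the tilt of the top. The two theorems are stated and proved in Section 4.

\section{\large Equations of Motion and Functional Setting}
We use the principal frame of inertia $\{O,\V e_1,\V e_2,\V e_3\}$ of $\mathscr S$ at the fixed point $O$. The center of mass lies on the positive $\V e_3$-axis, and the inertia tensor is $\I=\operatorname{diag}(A,B,C)$. The cavity $\mathscr C\subset\R^3$ is a bounded domain of class $C^2$, and $(\cdot,\cdot)$, $\norm{\cdot}_2$ are the scalar product and norm of $L^2(\mathscr C)$. Dividing $\I$ and $\beta^2$ by the density of the liquid does not affect \eqref{crit}, so we take this density to be $1$. Then
\begin{equation}\label{inertia}
\V y\cdot\I\V y=\V y\cdot\I_{\mathscr B}\V y+\norm{\V y\times\V x}_2^2,\qquad \V y\in\R^3,
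\end{equation}
where the positive definite matrix $\I_{\mathscr B}$ is the inertia tensor of the solid part.

Let $\V v$ be the relative velocity of the liquid, $\V\omega$ the angular velocity of the body, and $\V n$ the upward vertical unit vector. Put
\[
\V a=\V a(\V v):=-\I^{-1}\int_{\mathscr C}\V x\times\V v,\qquad \V w:=\V\omega-\V a,
\]
so that $\I\V w$ is the total angular momentum. With all potential forces included in the pressure ${\sf p}$, the motion is governed by
\begin{equation}\label{motion}
\begin{aligned}
&\V v_t+\V v\cdot\nabla\V v+\dot{\V\omega}\times\V x+2\V\omega\times\V v=\nu\Delta\V v-\nabla{\sf p},\qquad \diver\V v=0,\qquad \V v|_{\partial\mathscr C}=\V0,\\
&\I\dot{\V w}=\I\V w\times\V\omega+\beta^2\V n\times\V e_3,\qquad \dot{\V n}=\V n\times\V\omega.
\end{aligned}
\end{equation}
The constraint $|\V n|=1$ is preserved in time. The upright rotation $\bar{\sf s}$ is the solution $\V v=\V0$, $\V\omega=\lambda\V e_3$, $\V n=\V e_3$, with $\lambda\in\R$.\footnote{In the notation of \cite{GM}, $\V n=-\V\gamma$, and $\lambda$ has the opposite sign.}

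Let ${\rm P}$ be the Helmholtz projection onto the space $L^2_\sigma(\mathscr C)$ of solenoidal fields with zero normal trace. The Stokes operator $\V A_0=-\nu{\rm P}\Delta$, with domain $W^{2,2}\cap W^{1,2}_0\cap L^2_\sigma$, is self-adjoint and positive definite. We fix $\alpha\in(3/4,1)$, write $\norm{\V v}_\alpha:=\norm{\V A_0^\alpha\V v}_2$, and recall the standard embedding (see, e.g., \cite[Chapter III]{Sohr})
\begin{equation}\label{emb}
\norm{\V v}_{L^\infty}+\norm{\nabla\V v}_2\le c\,\norm{\V v}_\alpha .
\end{equation}
The perturbation $\V u:=(\V v,\V w-\lambda\V e_3,\V n-\V e_3)$ is measured in $X_\alpha:={\sf D}(\V A_0^\alpha)\times\R^3\times\R^3$ by
\[
\norm{\V u}_\alpha:=\norm{\V v}_\alpha+|\V w-\lambda\V e_3|+|\V n-\V e_3|.
\]
Since $|\V a|\le c\norm{\V v}_2$, using $\V\omega$ in place of $\V w$, as in \cite{GM}, gives an equivalent norm. The spaces $X_0$ and $X_1$ are defined in the same way.

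Throughout, $c$ denotes positive constants that depend only on the physical data, $\lambda$ and $\alpha$. The symbol $O(Y)$ stands for a quantity of modulus at most $cY$, and $Y\simeq Z$ means $c^{-1}Z\le Y\le cZ$.

The following fact is well known \cite{KK}. We prove it by completing a square, as is done for the pendulum in \cite{GMp}.

\begin{lemma}\label{lem:T}
The bounded operator $\V T\V v:=\V v+{\rm P}(\V a(\V v)\times\V x)$ is symmetric in $L^2_\sigma(\mathscr C)$, and $(\V T\V v,\V v)\simeq\norm{\V v}_2^2$.
\end{lemma}
\begin{proof}
We have $(\V T\V v,\V v')=(\V v,\V v')-\V a(\V v)\cdot\I\V a(\V v')$, which is symmetric. By \eqref{inertia},
\[
(\V T\V v,\V v)=\norm{\V v+\V a\times\V x}_2^2+\V a\cdot\I_{\mathscr B}\V a .
\]
It remains to note that $\norm{\V v}_2\le\norm{\V v+\V a\times\V x}_2+c|\V a|$.
\end{proof}

Thus $\V S:=\V T^{-1}\V A_0$ is self-adjoint and positive definite for the equivalent scalar product $(\V T\cdot,\cdot)$, and has the same domain as $\V A_0$. Both ${\sf D}(\V S^\alpha)$ and ${\sf D}(\V A_0^\alpha)$ therefore coincide, with equivalent norms, with the interpolation space $[L^2_\sigma,{\sf D}(\V A_0)]_\alpha$ \cite[Chapter 1]{LM}. By the spectral theorem there is $\sigma>0$ such that
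\begin{equation}\label{semi}
\norm{e^{-t\V S}\V v}_\alpha\le c\,e^{-2\sigma t}\norm{\V v}_\alpha,\qquad
\norm{e^{-t\V S}\V v}_\alpha\le c\,t^{-\alpha}e^{-2\sigma t}\norm{\V v}_2,\qquad t>0 .
\end{equation}
If we introduce the vectors
\begin{equation}\label{fg}
\V f:=\I\V w\times\V w+\beta^2\V n\times\V e_3,\qquad \V g:=\V n\times\V w,
\end{equation}
system \eqref{motion} takes the form
\begin{gather}
\I\dot{\V w}=\V f+\I\V w\times\V a,\qquad \dot{\V n}=\V g+\V n\times\V a,\label{ode}\\
\V v_t+\V S\V v=\V h:=-\V T^{-1}{\rm P}\big(\dot{\V w}\times\V x+2\V\omega\times\V v+\V v\cdot\nabla\V v\big),\label{pde}
\end{gather}
where $\dot{\V w}$ in \eqref{pde} is given by \eqref{ode}. By \eqref{emb}, the right-hand sides define a map $X_\alpha\to X_0$ that is Lipschitz on bounded sets. The standard local theory (\cite[Theorems 3.3.3 and 3.3.4]{He}, \cite[\S6.3]{Pa}) then gives, for each datum $\V u_0\in X_\alpha$, a unique maximal solution
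\[
\V u\in C([0,t^*);X_\alpha)\cap C((0,t^*);X_1)\cap C^1((0,t^*);X_0),
\]
and $t^*=\infty$ if $\norm{\V u}_\alpha$ remains bounded. This regularity justifies all the computations below.

\section{\large A Strict Liapunov Functional}
The total energy and the vertical component of the angular momentum are
\[
\En:=\tfrac12(\V T\V v,\V v)+\tfrac12\V w\cdot\I\V w+\beta^2n_3,\qquad k:=\V n\cdot\I\V w .
\]
They obey the usual balance laws.

\begin{lemma}\label{lem:energy}
Along every solution, $k$ is constant and $\dot\En=-\nu\norm{\nabla\V v}_2^2$.
\end{lemma}
\begin{proof}
By \eqref{motion}, $\dot k=(\V n\times\V\omega)\cdot\I\V w+\V n\cdot(\I\V w\times\V\omega)=0$. Multiplying the equation of the liquid by $\V v$, and the equation for $\I\V w$ by $\V\omega=\V w+\V a$, we get
\[
\tfrac12\ddt(\V T\V v,\V v)-\V a\cdot\I\dot{\V w}=-\nu\norm{\nabla\V v}_2^2,\qquad
(\V w+\V a)\cdot\I\dot{\V w}=\beta^2(\V n\times\V e_3)\cdot\V\omega=-\beta^2\dot n_3 .
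\]
The sum of these two identities is the energy balance.
\end{proof}

In the rest of this section and in the next one we assume that
\begin{equation}\label{near}
\norm{\V u}_\alpha\le\tfrac12 .
\end{equation}
In particular $n_3\ge\frac12$, and $\norm{\V v}_2$, $|\V w|$, $|\V\omega|$ are $O(1)$. We set
\[
\Res:=\big(\norm{\V v}_2^2+|\V f|^2+|\V g|^2\big)^{1/2}.
\]
Since $\V f$ and $\V g$ vanish at $\bar{\sf s}$, we have $\Res\le c\norm{\V u}_\alpha$. From \eqref{ode}, and by differentiating \eqref{fg}, we also find
\begin{equation}\label{rates}
|\dot{\V w}|+|\dot{\V n}|+|\dot{\V f}|+|\dot{\V g}|\le c\,\Res,\qquad
\dot{\V f}=\beta^2\V g\times\V e_3+O\big(|\V f|+\norm{\V v}_2\big).
\end{equation}
The next lemma describes how the liquid responds to an acceleration of the body.

\begin{lemma}\label{lem:b}
There is a bounded linear map $\V b:L^2_\sigma(\mathscr C)\to\R^3$ such that, along solutions satisfying \eqref{near},
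\[
\ddt\V b(\V v)=-\V f+O(\norm{\V v}_2).
\]
\end{lemma}
\begin{proof}
Fix $\chi\in C_0^\infty(\mathscr C)$ with $\int_{\mathscr C}\chi=\frac12$. For $i=1,2,3$ put $\V\varphi_i:=\curl(\chi\V e_i)$ and $\zeta_i:=(\V v,\V\varphi_i)$. Since $\curl(\dot{\V\omega}\times\V x)=2\dot{\V\omega}$, we have $(\dot{\V\omega}\times\V x,\V\varphi_i)=\dot\omega_i$. Testing the equation of the liquid with the solenoidal field $\V\varphi_i$ therefore gives
\[
\dot\zeta_i+\dot\omega_i=\nu(\V v,\Delta\V\varphi_i)+(\V v\cdot\nabla\V\varphi_i,\V v)-2(\V\omega\times\V v,\V\varphi_i)=O(\norm{\V v}_2).
\]
Let $\V b:=\I(\V\zeta+\V a)$. Then $\dot{\V b}=\I(\dot{\V\zeta}+\dot{\V\omega})-\I\dot{\V w}$, and the claim follows from \eqref{ode}.
\end{proof}

We can now prove the basic inequality. It requires no relation among $A,B,C,\lambda$ and $\beta$.

\begin{proposition}\label{prop:main}
There is a function $\Phi=\Phi(\V u)$ with $|\Phi|\le c\,\Res^2$ such that, for all sufficiently small $\varepsilon>0$,
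\begin{equation}\label{main}
\ddt(\En+\varepsilon\Phi)\le-\frac{\varepsilon\beta^2}{16}\,\Res^2
\end{equation}
along solutions satisfying \eqref{near}.
\end{proposition}
\begin{proof}
Since $\V n\cdot\V g=0$, we have $\V n\times(\V e_3\times\V g)=-n_3\V g$, and so $|\V e_3\times\V g|\ge\frac12|\V g|$. By \eqref{rates}, the identity $|\V g|^2=\Res^2-|\V f|^2-\norm{\V v}_2^2$ and Young's inequality,
\[
\ddt\big[\V f\cdot(\V e_3\times\V g)\big]\le-\frac{\beta^2}{4}|\V g|^2+c\big(|\V f|+\norm{\V v}_2\big)\Res
\le-\frac{\beta^2}{8}\Res^2+c_1\big(|\V f|^2+\norm{\V v}_2^2\big).
\]
On the other hand, Lemma \ref{lem:b} and \eqref{rates} give
\[
\ddt(\V f\cdot\V b)\le-|\V f|^2+c\,\norm{\V v}_2\Res .
\]
Define
\[
\Phi:=\V f\cdot(\V e_3\times\V g+c_1\V b).
\]
Then $|\Phi|\le c\,\Res^2$. The terms in $|\V f|^2$ cancel, and
\[
\dot\Phi\le-\frac{\beta^2}{8}\Res^2+c\,\norm{\V v}_2\Res\le-\frac{\beta^2}{16}\Res^2+c_2\norm{\V v}_2^2 .
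\]
For small $\varepsilon$, Poincar\'e's inequality gives $\varepsilon c_2\norm{\V v}_2^2\le\nu\norm{\nabla\V v}_2^2$. Hence \eqref{main} follows from Lemma \ref{lem:energy}.
\end{proof}

\section{\large On the Amended Potential}
To use \eqref{main}, we subtract from $\V w$ the rotation about the vertical that has the same value of $k$. Put
\[
J:=\V n\cdot\I\V n,\qquad s:=\frac kJ,\qquad \V\xi:=\V w-s\V n,\qquad W_k(\V n):=\frac{k^2}{2J}+\beta^2n_3 .
\]
The function $W_k$ is the amended potential. For $N\in\{A,B\}$ let
\[
p_N:=\frac{k^2(C-N)}{CJ}-\frac{2\beta^2}{1+n_3},\qquad q_N:=s^2(C-N)\,n_3-\beta^2 .
\]
These are continuous functions of $(\V w,\V n)$, and
\begin{equation}\label{values}
p_N=q_N=\lambda^2(C-N)-\beta^2\quad\text{at }\bar{\sf s}.
\end{equation}

\begin{lemma}\label{lem:alg}
Under assumption \eqref{near} we have $|\V g|\simeq|\V\xi|$, and
\begin{align}
\En&=\tfrac12(\V T\V v,\V v)+\tfrac12\V\xi\cdot\I\V\xi+W_k(\V n),\label{E}\\
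W_k(\V n)&=W_k(\V e_3)+\tfrac12\big(p_An_1^2+p_Bn_2^2\big),\label{W}\\
\V f&=\big(-q_Bn_2,\ q_An_1,\ s^2(A-B)n_1n_2\big)+O(|\V\xi|).\label{f}
\end{align}
\end{lemma}
\begin{proof}
The choice of $s$ gives $\V\xi\cdot\I\V n=0$, which implies \eqref{E}. Moreover $\V g=\V n\times\V\xi$, whence $\I\V n\times\V g=-J\V\xi$; these two relations show that $|\V g|\simeq|\V\xi|$. Identity \eqref{W} follows from
\[
C-J=(C-A)n_1^2+(C-B)n_2^2,\qquad 1-n_3=\frac{n_1^2+n_2^2}{1+n_3}.
\]
Finally, inserting $\V w=s\V n+\V\xi$ in \eqref{fg} yields $\V f=\V n\times(\beta^2\V e_3-s^2\I\V n)+O(|\V\xi|)$, which is \eqref{f}.
\end{proof}

\section{\large Stability and Instability of the Upright Rotation}
We first prove \cite[Theorem 6.1]{GM}, with the terminal angular velocity made explicit.

\begin{theorem}[Nonlinear stability]\label{th:stab}
Let $\alpha\in(3/4,1)$, $C>M$ and $\lambda^2>\beta^2/(C-M)$. There are $\eta,K,\kappa>0$ such that every solution with $\norm{\V u_0}_\alpha<\eta$ exists for all $t\ge0$ and satisfies
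\begin{equation}\label{stab}
\norm{\V u(t)}_\alpha\le K\norm{\V u_0}_\alpha .
\end{equation}
In particular, $\bar{\sf s}$ is stable in $X_\alpha$. Moreover, with $k=\V n(0)\cdot\I\V w(0)$,
\begin{equation}\label{decay}
\norm{\V A_0^\alpha\V v(t)}_2+\Big|\V\omega(t)-\frac kC\,\V e_3\Big|+|\V n(t)-\V e_3|\le c\,\norm{\V u_0}_\alpha\,e^{-\kappa t},\qquad t\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{values}, there is $\delta_0\in(0,\frac12]$ such that $p_A,p_B,q_A,q_B$ lie between two positive constants when $\norm{\V u}_\alpha\le\delta_0$. For such $\V u$, Lemmas \ref{lem:T} and \ref{lem:alg} give
\[
\En-W_k(\V e_3)\simeq\Dis^2\simeq\Res^2,\qquad\text{where }\ \Dis^2:=\norm{\V v}_2^2+|\V\xi|^2+n_1^2+n_2^2 .
\]
Fix $\varepsilon$ so small that \eqref{main} holds and $\mathscr V:=\En-W_k(\V e_3)+\varepsilon\Phi\simeq\Res^2$.

Suppose that $\norm{\V u(t)}_\alpha\le\delta$ on an interval $[0,\tau]\subset[0,t^*)$, where $\delta\le\delta_0$ will be chosen shortly. The constants below do not depend on $\delta$ or $\tau$. Since $k$ is conserved, \eqref{main} gives $\dot{\mathscr V}\le-2\kappa\mathscr V$ for some $\kappa\in(0,\sigma]$. Therefore
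\begin{equation}\label{Rdecay}
\Dis(t)+\Res(t)\le c\,\norm{\V u_0}_\alpha\,e^{-\kappa t},\qquad t\in[0,\tau].
\end{equation}
Integrating $|\dot{\V w}|+|\dot{\V n}|\le c\,\Res$, we obtain $|\V w-\lambda\V e_3|+|\V n-\V e_3|\le c\norm{\V u_0}_\alpha$ on $[0,\tau]$.

Next, \eqref{emb} and \eqref{rates} show that the right-hand side of \eqref{pde} satisfies $\norm{\V h}_2\le c\,\Res+c\,\delta\norm{\V v}_\alpha$. Let $Y:=\max_{[0,\tau]}e^{\kappa t}\norm{\V v(t)}_\alpha$. From Duhamel's formula, \eqref{semi} and \eqref{Rdecay},
\[
Y\le c\,\norm{\V u_0}_\alpha+c\,\big(\norm{\V u_0}_\alpha+\delta Y\big)\int_0^\infty r^{-\alpha}e^{-\sigma r}\,dr .
\]
We fix $\delta$ so small that the coefficient of $Y$ on the right is at most $\frac12$. Then $Y\le c\norm{\V u_0}_\alpha$, and so \eqref{stab} holds on $[0,\tau]$ with some $K\ge1$ independent of $\tau$.

If $\norm{\V u_0}_\alpha<\eta:=\delta/K$, it follows that there is no first time at which $\norm{\V u}_\alpha$ equals $\delta$. Hence $t^*=\infty$, and all the above bounds hold for every $t\ge0$. Finally, $|\V n-\V e_3|\le c\,\Dis$ and
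\[
\V\omega-\frac kC\,\V e_3=\V a+\V\xi+k\Big(\frac{\V n}{J}-\frac{\V e_3}{C}\Big)=O(\Dis),
\]
so \eqref{decay} follows from \eqref{Rdecay} and the bound on $Y$.
\end{proof}

The hypothesis of the next theorem covers both cases of \cite[Theorem 6.3]{GM}, namely $C>M$ with $\lambda^2<\beta^2/(C-M)$, and $C<M$. It also covers $C=M$.

\begin{theorem}[Nonlinear instability]\label{th:inst}
Let $\alpha\in(3/4,1)$ and $\lambda^2(C-M)<\beta^2$. Then $\bar{\sf s}$ is unstable in $X_\alpha$: there is $\delta>0$ such that, for suitable data with $\norm{\V u_0}_\alpha$ arbitrarily small, $\norm{\V u(t)}_\alpha>\delta$ at some time $t\in(0,t^*)$.
\end{theorem}
\begin{proof}
We only consider states with $k=C\lambda$, the value of $k$ at $\bar{\sf s}$. The two polynomials
\[
\pi_N(y):=\beta^2\big(N+(C-N)y^2\big)^2-k^2(C-N)\,y,\qquad N\in\{A,B\},
\]
are positive at $y=0$, so they have finitely many zeros. Choose $\delta\in(0,\frac12]$ such that neither vanishes in $[1-\delta,1)$. We claim that
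\begin{equation}\label{isolated}
\V f=\V\xi=\V0,\quad n_3\ge1-\delta\qquad\Longrightarrow\qquad\V n=\V e_3 .
\end{equation}
Indeed, suppose $n_1\ne0$. Then \eqref{f} gives $q_A=0$, hence $s\ne0$, and hence $(A-B)n_2=0$. Thus $J=A+(C-A)n_3^2$, and $\pi_A(n_3)=-J^2q_A=0$. This is impossible, because $1-\delta\le n_3<1$. The case $n_2\neq0$ is excluded in the same way by means of $\pi_B$.

Now let $\V e:=\V e_1$ if $M=A$, and $\V e:=\V e_2$ otherwise. For $\theta>0$ take the data
\[
\V v_0=\V0,\qquad \V n_0=\V e\sin\theta+\V e_3\cos\theta,\qquad \V w_0=\frac{C\lambda}{\V n_0\cdot\I\V n_0}\,\V n_0 .
\]
They have $k=C\lambda$ and $\V\xi=\V0$, and $\norm{\V u_0}_\alpha\to0$ as $\theta\to0$. By \eqref{values} and the hypothesis, $p_M<0$ for small $\theta$. So \eqref{E} and \eqref{W} give
\[
\En(0)=W_k(\V e_3)+\tfrac12\,p_M\sin^2\theta<W_k(\V e_3).
\]
Assume that for one such $\theta$ we had $\norm{\V u(t)}_\alpha\le\delta$ on $[0,t^*)$. Then $t^*=\infty$ and $\En+\varepsilon\Phi$ is bounded, so \eqref{main} implies $\int_0^\infty\Res^2\,dt<\infty$. Choose times $t_j$ such that $\Res(t_j)\to0$ and the bounded sequence $(\V w(t_j),\V n(t_j))$ converges in $\R^6$. The limit has $k=C\lambda$ and satisfies the hypotheses of \eqref{isolated}, so that $\V n(t_j)\to\V e_3$. By \eqref{E}, $\En(t_j)\to W_k(\V e_3)>\En(0)$. This contradicts Lemma \ref{lem:energy}.
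\end{proof}

\begin{remark}
The spectral analysis in \cite{GM} is carried out under the conditions $\lambda^2(C-A)\ne\beta^2$ and $\lambda^2(C-B)\ne\beta^2$; see Proposition 3.1 there. In the unstable range one of them may fail, namely the one involving $\min\{A,B\}$. The proof of Theorem \ref{th:inst} does not use these conditions.
\end{remark}

\begin{remark}
As in \cite{GM}, the constraint $|\V n|=1$ is part of the problem. If one admits data with $|\V n(0)|=\varrho$ close to $1$, then $(\V v,\V\omega,\V n/\varrho)$ solves \eqref{motion} with $\varrho\beta^2$ in place of $\beta^2$. The constants in the proof of Theorem \ref{th:stab} can be chosen uniformly under such small changes of $\beta^2$. Hence stability and exponential convergence hold in a full neighborhood of $\V0$ in $X_\alpha$, with $\V n(t)\to\varrho\,\V e_3$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AM} E.~Arsenault and G.~Mazzone, Stability and long-time behaviour of a rigid body containing a damper, arXiv:2303.09356 (2023).
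\bibitem{BKMR} A.M.~Bloch, P.S.~Krishnaprasad, J.E.~Marsden and T.S.~Ratiu, Dissipation induced instabilities, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 11} (1994), 37--90.
\bibitem{Ch} N.G.~Chetaev, {\em The Stability of Motion}, Pergamon Press, 1961.
\bibitem{GM} G.P.~Galdi and G.~Mazzone, Nonlinear stability analysis of a spinning top with an interior liquid-filled cavity, arXiv:2002.02278 (2020).
\bibitem{GMp} G.P.~Galdi and G.~Mazzone, Stability and long-time behavior of a pendulum with an interior cavity filled with a viscous liquid, arXiv:1707.04167 (2017).
\bibitem{GMM} G.P.~Galdi, G.~Mazzone and M.~Mohebbi, On the motion of a liquid-filled heavy body around a fixed point, {\em Quart. Appl. Math.} {\bf 76} (2018), 113--145.
\bibitem{HJ} A.~Haraux and M.A.~Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, {\em J. Differential Equations} {\bf 144} (1998), 313--320.
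\bibitem{He} D.~Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840, Springer, 1981.
\bibitem{KK} N.D.~Kopachevsky and S.G.~Krein, {\em Operator Approach to Linear Problems of Hydrodynamics}, Vol.~2, Birkh\"auser, 2003.
\bibitem{KSY} A.G.~Kostyuchenko, A.A.~Shkalikov and M.Yu.~Yurkin, On the stability of a top with a cavity filled with a viscous fluid, {\em Funct. Anal. Appl.} {\bf 32} (1998), 100--113.
\bibitem{Kr} N.N.~Krasovskii, {\em Stability of Motion}, Stanford University Press, 1963.
\bibitem{LRSM} D.~Lewis, T.~Ratiu, J.C.~Simo and J.E.~Marsden, The heavy top: a geometric treatment, {\em Nonlinearity} {\bf 5} (1992), 1--48.
\bibitem{LM} J.-L.~Lions and E.~Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.
\bibitem{MPS} G.~Mazzone, J.~Pr\"uss and G.~Simonett, A maximal regularity approach to the study of motion of a rigid body with a fluid-filled cavity, arXiv:1804.05403 (2018).
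\bibitem{MR} N.N.~Moiseyev and V.V.~Rumyantsev, {\em Dynamic Stability of Bodies Containing Fluid}, Springer, 1968.
\bibitem{Pa} A.~Pazy, {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.
\bibitem{Rum} V.V.~Rumyantsev, On the stability of rotation of a top with a cavity filled with a viscous liquid, {\em J. Appl. Math. Mech.} {\bf 24} (1960), 903--912.
\bibitem{Sob} S.L.~Sobolev, On the motion of a symmetric top with a cavity filled with a liquid (in Russian), {\em Zh. Prikl. Mekh. Tekhn. Fiz.} (1960), no.~3, 20--55.
\bibitem{Sohr} H.~Sohr, {\em The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.
\bibitem{Vi} C.~Villani, Hypocoercivity, {\em Mem. Amer. Math. Soc.} {\bf 202} (2009), no.~950.
\end{thebibliography}

\end{document}
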